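\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\scrA}{{\mathscr A}}
\newcommand{\scrM}{{\mathscr M}}
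\newcommand{\pP}{{\mathfrak p}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GSp}{\mathrm{GSp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[The mass formula of Shimura curves]{The mass formula of Shimura curves via the uniformizing oper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krishnamoorthy and Sheng on the Newton strata and the mass formula of a Shimura curve of Hodge type. It rests on a degree count in a rank two lattice supplied by the curve itself.
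\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Deuring-Eichler mass formula counts supersingular elliptic curves. Igusa \cite{Ig} proved it by noting that the Hasse invariant solves a second order differential equation, and so has simple zeros. Krishnamoorthy and Sheng \cite[Theorem 1.9]{KS} extended the formula to Shimura curves of Hodge type, settling a conjecture from \cite{SZZ}. In this article we show that their theorem can be proved almost as directly as Igusa's.

Let $F$ be a totally real field. As in \cite[Appendix A]{KS}, let $D$ be a quaternion division algebra over $F$ with a single split real place $\tau$. We regard $F$ as a subfield of $\C$ through $\tau$. Let $(G,X)$ be a Shimura datum such that $G$ has the same adjoint group as $\Res_{F/\Q}D^\times$. Its reflex field $F'$ contains $F$, and equals $F$ for the datum on $\Res_{F/\Q}D^\times$ used in \cite{KS}. By a \emph{symplectic representation} we mean a morphism of Shimura data $\rho\colon (G,X)\to(\GSp_{2n},S^\pm)$ with central kernel. At a sufficiently small level, it equips the Shimura curve $M/F'$ with an abelian scheme $A\to M$. The components of $M(\C)$ are compact of genus at least two.

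Let $p$ be an odd prime, $k=\overline\F_p$, $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$. Fix a prime of $F'$ unramified over $p$, and an embedding $F'\hookrightarrow K$ inducing it. Let $\pP$ be the prime of $F$ below it, and $q=p^f$ the norm of $\pP$.

\begin{definition}\label{good}
A \emph{good model} is a smooth projective curve $\scrM/W$ with generic fiber $M_K$, over which $A$ extends to an abelian scheme $\scrA$. Its \emph{Newton jumping locus} $\sN_p\subset\scrM(k)$ is the set of points $x$ at which the Newton polygon of $\scrA_x$ is not the generic one.
\end{definition}

The canonical integral models considered in \cite{KS} become good models after base change to $W$ (see \cite[Theorem 2.3.8]{Ki}, and \cite{MP} for projectivity). We use no other property of them.

\begin{theorem}[Corollary \ref{mass}, Corollary \ref{independence}]\label{main}
Let $\scrM$ be a good model.
\begin{itemize}
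\item[(i)] Exactly two Newton polygons occur on $\scrM(k)$.
\item[(ii)] The set $\sN_p$ does not depend on the symplectic representation.
\item[(iii)] One has
$$|\sN_p|=(1-q)\frac{\chi_{top}(M(\C))}{2}.$$
\end{itemize}
\end{theorem}

Here is the idea. On a component of genus $g$, let $L\subset V$ be the rank two uniformizing flat bundle with its Hodge line, over $K$. The bundle $\fsl(V)$ lies in $\End H^1_{dR}(A)$, so $V$ inherits a $q$-Frobenius up to a twist. We do not try to find $V$ in the integral cohomology of $\scrA$. Instead we take the lattice spanned by $L$ and $\nabla L$, and scale Frobenius to be nonzero modulo $p$. Since
$$\deg L^{q}>\deg L,$$
Frobenius kills $L^q$ modulo $p$. This yields a Hasse-Witt invariant of degree $(q-1)(g-1)$. Mazur's inequality forces the determinant of Frobenius to have valuation one. Both the list of Newton polygons and, by Igusa's argument, the simplicity of the zeros follow from this.

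The one deep input is the general theorem of Deligne, Blasius and Wintenberger on Hodge classes of abelian varieties, which already enters Kisin's construction of $\scrM$. We state it in Appendix \ref{appendix}, together with our conventions on Frobenius pullbacks and slopes.

\begin{remark}
The proof in \cite{KS} passes to Deligne's mod\`ele \'etrange and builds a Hasse-Witt map from a periodic Higgs-de Rham flow. That this map is nonzero with simple zeros is taken from \cite{SZZ}, which uses Honda-Tate theory and displays. To return to an arbitrary $\rho$, it uses Hecke correspondences without a core, the one clump theorem \cite{Kr}, Wortmann's results on the $\mu$-ordinary locus \cite{Wo}, and the quasi-affineness of Ekedahl-Oort strata.

Two other routes can be assembled from the literature. For the quaternionic curves and their unitary relatives, the number $(q-1)(g-1)$ goes back to Ihara and Morita \cite{Ih99,Mor}. It also follows from Carayol's moduli problem and deformation theory \cite{Ca} together with Kassaei's Hasse invariant \cite{Kas}. One may then change the Shimura datum by the theory of Shen and Zhang \cite{ShZ}. Alternatively, one may use $G$-zips, the smoothness of the zip period map and group-theoretic Hasse invariants \cite{Zh,Wo,GK}; see \cite[Remark 1.10]{KS}.

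The proof below needs no auxiliary PEL family, Hecke correspondence, deformation theory or integral $p$-adic Hodge theory. As a result it applies to every good model, with no condition on $D$ or on the level at the other primes above $p$.
\end{remark}

\begin{remark}
Several steps adapt known ideas. The Hasse-Witt map has the same shape as that of \cite{KS}. For $f=1$ it is close to the Hasse invariant of an indigenous bundle in Mochizuki's theory \cite{Mo}, which was preceded by Ihara's study of the Schwarzian equation modulo $p$ \cite{Ih74}. Lemma \ref{lattice} is a case of the Dwork-Frobenius bound on the coefficients of a $p$-adic differential equation (see \cite[Chapter 6]{Ke}). Proposition \ref{slopes} is a direct form of the theory of Newton points \cite{Ko,RR}; for abelian varieties of Mumford's type compare \cite{No,SZ}. Rank two factors of the isocrystal are studied in \cite{SZ,Xia}, and Picard-Fuchs equations give Deuring-type formulas for some affine curves in \cite{BL}. What we have not found elsewhere is the observation, made precise in Theorem \ref{count}, that on a projective curve the rational data force all the integral structure that the count requires.
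\end{remark}

Throughout, a \emph{flat bundle} is a vector bundle with a connection relative to the base, and $\Omega$ and $T$ denote the relative cotangent and tangent bundles of a curve.

\section{Hyperbolic curves}

In this section, $C$ is any smooth projective curve over $W$ with geometrically connected fibers of genus $g\geq2$, and $q=p^f$ with $f\geq1$. A \emph{lattice} in a flat bundle $E$ on $C_K$ is a flat bundle $\sE$ on $C$ with generic fiber $E$. If $E'\subset E$ is a horizontal subbundle, then $E'\cap\sE$ is a lattice in $E'$, because a reflexive sheaf on a regular surface is locally free. A flat bundle $E$ with a lattice has a Frobenius pullback $\Fr^*E$, and a fiber $E_x$ at each $x\in C(k)$ (see \S\ref{pullback}).

\begin{definition}
An \emph{oper} on $C$ or on $C_K$ is a rank two flat bundle $(V,\nabla)$ with determinant isomorphic to $(\sO,d)$, together with a line subbundle $L$ for which $\nabla$ induces an isomorphism $L\to (V/L)\otimes\Omega$.
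\end{definition}

Thus $V/L\cong L^{-1}$ and $\deg L=g-1$. The associated graded object is Hitchin's uniformizing Higgs bundle.

\begin{theorem}\label{count}
Let $(V,\nabla,L)$ be an oper on $C_K$ such that $\fsl(V)$ has a lattice. Let
$$\Phi\colon \Fr^{f*}\fsl(V)\longrightarrow\fsl(V)$$
be a horizontal isomorphism of bundles of Lie algebras. For $x\in C(k)$, let $\lambda(x)$ be the largest slope of $\Phi_x$, and assume that $\lambda(x)\leq1$ for all $x$. Then $\lambda(x)=0$ at exactly $(q-1)(g-1)$ points, and $\lambda(x)=1$ at all other points.
\end{theorem}

\subsection{The lattice of an oper}

We keep the hypotheses of Theorem \ref{count}.

\begin{lemma}\label{lattice}
The oper $(V,\nabla,L)$ extends to an oper $(\sV,\nabla,\sL)$ on $C$.
\end{lemma}

\begin{proof}
Extend $L$ to a line bundle $\sL$ on $C$. A horizontal trivialization of $\det V$ gives an isomorphism $L^2\to\Omega$, $\omega^2\mapsto\omega\wedge\nabla\omega$, on $C_K$. As a rational section of $\sL^{-2}\otimes\Omega$ on $C$, its divisor is a multiple of $C_k$. After rescaling the trivialization by a power of $p$, it is therefore an isomorphism on $C$.

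Let $\Spec R$ be an affine open set meeting $C_k$ on which $\sL$ has a generator $\omega$. Such sets cover $C$. Let $\partial$ be the generator of $T$ for which $\omega\wedge\omega'=1$, where a prime denotes the derivative along $\partial$. Differentiating gives $\omega\wedge\omega''=0$, so
$$\omega''=Q\omega,\qquad Q\in R[1/p].$$
The modules $R\omega\oplus R\omega'$ do not depend on $\omega$, and glue to a bundle $\sV$. It remains to show that $Q\in R$.

Consider the section $u=\omega^2$ of $\Sym^2V\cong\fsl(V)$. We have
$$u'=2\omega\omega',\qquad u''=2(\omega')^2+2Qu,\qquad u'''=4Qu'+2Q'u.$$
Let $\Lambda$ be the span of $u,u',u'',\dots$ over the discrete valuation ring $R_{(p)}$. Some $p^Nu$ lies in a lattice, so $\Lambda$ is finitely generated, hence free of rank three. In $\Lambda/p\Lambda$, once a derivative of $u$ lies in the span of the preceding ones, all later derivatives lie in that span. So $u,u',u''$ is a basis of $\Lambda/p\Lambda$, and by Nakayama's lemma a basis of $\Lambda$. The formula for $u'''$ now gives $4Q\in R_{(p)}\cap R[1/p]=R$. As $p$ is odd, $Q\in R$.
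\end{proof}

\begin{lemma}\label{lift}
There are a flat line bundle $\sP$ of degree zero on $C$ and a horizontal map
$$\Psi\colon\sP\otimes\Fr^{f*}\sV\longrightarrow\sV$$
which is nonzero modulo $p$, is an isomorphism on $C_K$, and induces $\Phi$ by conjugation.
\end{lemma}

\begin{proof}
Let $P\subset\Hom(\Fr^{f*}V,V)$ be the subsheaf of maps $\psi$ with $\psi\circ\xi=\Phi(\xi)\circ\psi$ for all $\xi\in\fsl(\Fr^{f*}V)$. It is the kernel of a horizontal map, hence a horizontal subbundle. Since $\fsl_2$ has only one faithful two-dimensional representation, Schur's lemma shows that $P$ has rank one and that the nonzero elements of its fibers are isomorphisms. As a flat line bundle in characteristic zero, $P$ has degree zero. Put $\sP=P\cap\Hom(\Fr^{f*}\sV,\sV)$ and let $\Psi$ be the evaluation map. By construction, a local generator of $\sP$ at a point of $C_k$ is not divisible by $p$ in $\Hom(\Fr^{f*}\sV,\sV)$.
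\end{proof}

\subsection{The Hasse-Witt map}

\begin{proof}[Proof of Theorem \ref{count}]
Bars denote reduction modulo $p$.

\emph{Step 1: construction.} The source of $\bar\Psi$ is an extension of $\bar\sP\otimes\bar\sL^{-q}$ by $\bar\sP\otimes\bar\sL^{q}$. The latter has degree $q(g-1)$, which exceeds the degrees of $\bar\sL$ and $\bar\sL^{-1}$. So it has no nonzero map to $\bar\sV$, and $\bar\Psi$ factors through $\bar\sP\otimes\bar\sL^{-q}$. Define the Hasse-Witt map to be the composite
$$h\colon\bar\sP\otimes\bar\sL^{-q}\longrightarrow\bar\sV\longrightarrow\bar\sL^{-1}.$$
It is a section of a line bundle of degree $(q-1)(g-1)$.

In the local notation of Lemma \ref{lattice}, a generator of $\bar\sP\otimes\bar\sL^{-q}$ maps to a nonzero section $s=\alpha\omega+\beta\omega'$ of $\bar\sV$, and $\beta$ is a local equation for $h$. The section $s$ generates the image sheaf of $\bar\Psi$, which is stable under $\nabla$. Hence $s'=cs$ for a regular function $c$. Comparing the coefficients of $\omega'$ gives
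\begin{equation}\label{igusa}
\alpha+\beta'=c\beta.
\end{equation}
If $\beta$ were identically zero, so would be $\alpha$ and $s$. Thus $h\neq0$.

\emph{Step 2: slopes.} As $\Psi$ is an isomorphism on $C_K$, the divisor of $\det\Psi$ is $aC_k$ for an integer $a$. Since $\bar\Psi$ has a kernel, $a\geq1$. Let $x\in C(k)$. After choosing a basis of $\sP_x$, the fiber $\Psi_x$ is a $\sigma^f$-linear endomorphism of $\sV_x\cong W^2$. Its two slopes are nonnegative with sum $a$. Their difference is $\lambda(x)$, because $\Phi_x$ is conjugation by $\Psi_x$. Modulo $p$, the map $\Psi_x$ kills the line $\bar\sL_x$ and acts on the quotient through $h(x)$.

If $h(x)\neq0$, then $\Psi_x$ is not nilpotent modulo $p$. Its slopes are then $0$ and $a$, so $\lambda(x)=a$. Such points exist, and the hypothesis $\lambda\leq1$ gives
$$a=1.$$
If $h(x)=0$, then $\Psi_x$ is nilpotent modulo $p$, so its slopes are positive with sum one. Distinct slopes in rank two are integers. Hence both slopes are $1/2$, and $\lambda(x)=0$.

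\emph{Step 3: the zeros are simple.} Since $a=1$, no $\Psi_x$ is divisible by $p$. So $s$ vanishes nowhere. At a zero $x$ of $\beta$ we therefore have $\alpha(x)\neq0$, and \eqref{igusa} gives $\beta'(x)=-\alpha(x)\neq0$. Thus $h$ has exactly $(q-1)(g-1)$ distinct zeros.
\end{proof}

\section{Shimura curves}

We return to the setting of Theorem \ref{main}. Since $k$ is algebraically closed, each connected component $C$ of $\scrM$ has geometrically connected fibers. We shall check the hypotheses of Theorem \ref{count} on $C$, and express the Newton polygon of $\scrA_x$ in terms of $\lambda(x)$.

\subsection{The uniformizing oper}

Let $U$ be the dual of the representation $\rho$. From now on $G$ denotes its image in $\GL(U)$. Its Lie algebra is $\fg=\fz\oplus D^0$, where $\fz$ is the center and $D^0$ consists of the quaternions of trace zero. Put $\fs=D^0\otimes_FF_\pP$, and let $\fs'$ be the sum of the corresponding terms at the other primes above $p$. Since $F_\pP/\Q_p$ is unramified of degree $f$,
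\begin{equation}\label{decomposition}
\fg_K=\fz_K\oplus\fs_K\oplus\fs'_K,\qquad
\fs_K=\bigoplus_{i\in\Z/f}\fs_i,\qquad \fs_i=D^0\otimes_{F,\sigma^i}K,
\end{equation}
and $\sigma$ carries $\fs_i$ onto $\fs_{i+1}$. Fix a field embedding $K\hookrightarrow\C$ over $F'$. Then $\fs_0\otimes\C$ is the factor of $\fg_\C$ at $\tau$. So a Hodge cocharacter of $X$ acts on it with weights $-1,0,1$, and acts trivially on all the other factors.

Let $\sH=H^1_{dR}(\scrA/\scrM)$, with its Gauss-Manin connection, its Hodge filtration and its Frobenius $\varphi\colon\Fr^*\sH\to\sH$. Put $H=\sH_K$. The group $G$ is the stabilizer of finitely many tensors $t_\alpha$ on $U$, which define horizontal tensors $t_{\alpha,dR}$ on $H$ (Theorem \ref{tensors}). A \emph{frame} is a trivialization of $H$ by $U$ which matches these tensors. Frames form a $G$-torsor over $M_K$, as one sees over $\C$. The subrepresentation $\fs_0\subset\End(U)_K$ therefore defines a horizontal bundle of Lie subalgebras
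$$E\subset\End(H).$$
It has the lattice $E\cap\End(\sH)$.

\begin{lemma}\label{oper}
Write $C(\C)=\Gamma\backslash\HH$ with $\Gamma\subset\PSL_2(\R)$. Then $E_\C$ is the flat bundle attached to the adjoint action of $\Gamma$ on $\fsl_2(\C)$. Moreover, on $C_K$ there is an oper $V$ with $E\cong\fsl(V)$ as flat bundles of Lie algebras.
\end{lemma}

\begin{proof}
The first assertion holds because $H_\C$ is the flat bundle attached to $U$, and $\fs_0\otimes\C$ is the factor of $\fg_\C$ at $\tau$. The fiber of $\Fil^0E$ at a point of $\HH$ is the Borel subalgebra fixing that point in $\PP^1(\C)$. So $\Fil^0E$ is a section of the flag bundle of $E$. Its covariant derivative $T\to E/\Fil^0E$ is an isomorphism, since $\HH\to\PP^1(\C)$ is an open immersion. Both statements descend from $\C$ to $K$.

The $\PGL_2$-torsor defined by $E$ thus reduces to a Borel subgroup, and this subgroup lifts to $\GL_2$. Hence $E=\fsl(V)$ for a rank two bundle $V$, and $\Fil^0E$ is the stabilizer of a line subbundle $L$. The bundle $\Omega$ has a square root on $C$, because multiplication by $2$ on the Jacobian is finite \'etale and $W$ is strictly henselian. Twisting $V$, we may assume $L^2\cong\Omega$. Then $\Hom(L,V/L)=E/\Fil^0E\cong T$ shows that $\det V$ is trivial. All derivations of $\fsl_2$ are inner, so the connection on $E$ comes from a unique connection on $V$ which is trivial on $\det V$. The induced map $T\to\Hom(L,V/L)$ is the isomorphism above.
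\end{proof}

For each $x\in\scrM(k)$, choose a lift $y\in\scrM(W)$ at which the $t_{\alpha,dR}$ are fixed by Frobenius (see \S\ref{hodge}). Choose also a frame over $K$ at $y$; one exists because $H^1(K,G)=1$ by Steinberg's theorem \cite[Theorem 1.9]{St}. This identifies $H_x$ with $U_K$, and
$$\varphi_x=b_x\sigma,\qquad b_x\in G(K).$$
The Hodge filtration at $y$ becomes a filtration of $U_K$, which is split over $\C$ by a $G(\C)$-conjugate of a Hodge cocharacter.

The map $\Ad\varphi_x=\Ad(b_x)\sigma$ preserves $\fz_K$ and $\fs'_K$, and carries $\fs_i$ onto $\fs_{i+1}$. In particular, $\Ad\varphi_x^f$ preserves $E_x=\fs_0$. Hence the horizontal map $\Fr^{f*}E\to\End(H)/E$ induced by $\Ad\varphi^f$ vanishes at a point of $C_K$, and so vanishes on $C_K$. We obtain a horizontal isomorphism of bundles of Lie algebras
$$\Phi=\Ad\varphi^f\colon\Fr^{f*}E\longrightarrow E.$$
As before, $\lambda(x)$ denotes the largest slope of $\Phi_x$.

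\subsection{Newton polygons}

We recall Mazur's inequality in the form we need. For a Frobenius-stable subspace $S$ of $H_x$ or of $\End(H_x)$, let $t_N(S)$ be the sum of its slopes, and put $t_H(S)=\sum_i i\dim\gr^iS$ for the induced filtration.

\begin{lemma}\label{mazur}
One has $t_N(S)\geq t_H(S)$.
\end{lemma}

\begin{proof}
In a basis of $\sH_y$ adapted to $\Fil^1$, the matrix of $\varphi_x$ is $\gamma\cdot\mathrm{diag}(p,\dots,p,1,\dots,1)$ with $\gamma\in\GL_{2n}(W)$. So for $\Lambda=\sH_y$ or $\Lambda=\End(\sH_y)$, Frobenius maps $\Fil^i\Lambda$ into $p^i\Lambda$. Now compute the determinant of Frobenius on $S$ in a basis of $S\cap\Lambda$ adapted to the filtration.
\end{proof}

Let $\nu_x\in\End(U_K)$ be the \emph{slope operator} of $\varphi_x$, which is multiplication by $r$ on the part of slope $r$. Its eigenvalues are the Newton slopes of $\scrA_x$. Identify each $\fs_i\otimes\bar K$ with $\fsl_2(\bar K)$, and let $\eta\in\fs_{\bar K}$ be the element all of whose $f$ components equal $\frac1{2f}\mathrm{diag}(1,-1)$.

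\begin{proposition}\label{slopes}
For every $x\in\scrM(k)$ one has $\lambda(x)\leq1$. There is an element $z\in\fz_{\Q_p}$, independent of $x$, such that $\nu_x$ is $G(\bar K)$-conjugate to $z+\lambda(x)\eta$.
\end{proposition}

\begin{proof}
The tensors $t_\alpha$ have slope zero, so $\nu_x$ kills them, and $\nu_x\in\fg_K$. Write $\nu_x=z_x+\sum_i\nu_i+\nu'$ according to \eqref{decomposition}. Note that $\nu_x$ is fixed by $\Ad\varphi_x$, and that $\ad\nu_x$ is the slope operator of $\Ad\varphi_x$.

The space $\fs'_K$ lies in $\Fil^0$, so it has no negative slopes by Lemma \ref{mazur}. Its slopes add up to $\tr(\ad\nu')=0$. Hence they all vanish, and $\nu'=0$.

The eigenvalues of $\ad\nu_x$ on $\fs_0$ are $0,\pm\lambda(x)/f$. The same holds on each $\fs_i$, as $\Ad\varphi_x$ permutes these spaces cyclically. So $\sum_i\nu_i$ is conjugate to $\lambda(x)\eta$. If $\lambda(x)>0$, the part $S\subset\fs_K$ of negative slope has dimension $f$, and $t_N(S)=-\lambda(x)$. On the other hand $t_H(S)\geq-1$, because $\fs_K\subset\Fil^{-1}$ and $\Fil^0\fs_K$ has codimension one in $\fs_K$. Lemma \ref{mazur} gives $\lambda(x)\leq1$.

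Finally, $\Ad\varphi_x$ acts on $\fz_K$ as $\sigma$, so $z_x\in\fz_{\Q_p}$. The eigenvalues of $z_x=\nu_x-\sum_i\nu_i$ are rational, since the terms on the right commute and have rational eigenvalues. Decompose $U_{\Q_p}=\bigoplus_jU_j$ into irreducible representations. Then $z_x$ is a scalar on each $U_j$. As the $\nu_i$ have trace zero on $U_{j,K}$, this scalar is $t_N(U_{j,K})/\dim U_j$. Now $t_N(U_{j,K})\geq t_H(U_{j,K})$ for every $j$, and both sides add up to $n$. So equality holds. But $t_H(U_{j,K})$ depends only on the conjugacy class of the Hodge cocharacter, and not on $x$.
\end{proof}

\subsection{Mass formula and independence}

\begin{corollary}\label{mass}
Exactly two Newton polygons occur on $\scrM(k)$. One has $\sN_p=\{x:\lambda(x)=0\}$ and $|\sN_p|=(1-q)\chi_{top}(M(\C))/2$.
\end{corollary}

\begin{proof}
By Lemma \ref{oper} and Proposition \ref{slopes}, Theorem \ref{count} applies to $\Phi$ on each component $C$. If $C$ has genus $g$, the Newton slopes are therefore the eigenvalues of $z$ at exactly $(q-1)(g-1)>0$ points of $C(k)$, and those of $z+\eta$ at all other points. We have $\tr(z\eta)=0$, since $z$ is central and $\eta$ is a sum of commutators. The eigenvalues of $\eta$ are rational and not all zero, so
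$$\tr\big((z+\eta)^2\big)=\tr(z^2)+\tr(\eta^2)>\tr(z^2).$$
The two polygons are thus distinct. Summing $(q-1)(g-1)$ over the components gives the formula.
\end{proof}

\begin{corollary}\label{independence}
The set $\sN_p$ does not depend on the symplectic representation.
\end{corollary}

\begin{proof}
The curve $\scrM$ does not depend on it, since a curve of genus at least two has at most one smooth projective model. Let $(E_1,\Phi_1)$ and $(E_2,\Phi_2)$ arise on a component $C$ from two representations. By Lemma \ref{oper}, the flat bundles $E_1$ and $E_2$ become isomorphic over $\C$. They are irreducible there, as $\Gamma$ is Zariski dense in $\PGL_2$. The space of horizontal maps commutes with extension of scalars. Hence $E_1\cong E_2$ over $K$, and all horizontal endomorphisms of $E_1$ are scalars. Under this isomorphism, $\Phi_2=c\,\Phi_1$ for some $c\in K^\times$. The condition $\lambda(x)=0$ says that all slopes of $\Phi_x$ are equal, and this is not affected by $c$.
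\end{proof}

Corollaries \ref{mass} and \ref{independence} together prove Theorem \ref{main}.

\begin{remark}
For a Mumford family, $\fz$ consists of scalars, so $z=1/2$. The representation $U_\C$ is a multiple of the tensor product of the standard representations of all the factors $\fsl_2$. The points of $\sN_p$ are then supersingular. The generic slopes are $i/f$ for $0\leq i\leq f$, with multiplicities proportional to $\binom fi$. This agrees with \cite{SZ}.
\end{remark}

\appendix
\section{Frobenius pullbacks and Hodge tensors}\label{appendix}

This appendix records the standard facts used above.

\subsection{Frobenius pullbacks and slopes}\label{pullback}

Our references are \cite{BO} and \cite{Ka}. Let $\sE$ be a flat bundle on a smooth projective curve $C/W$. The absolute Frobenius of $C_k$ lifts locally to the $p$-adic completion of $C$. For two lifts $\sigma_1,\sigma_2$ and a local coordinate $t$, the Taylor series
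$$\sigma_1^*e\longmapsto\sum_{m\geq0}\frac{(\sigma_1(t)-\sigma_2(t))^m}{m!}\,\sigma_2^*\big(\nabla_{d/dt}^{\,m}e\big)$$
identifies $\sigma_1^*\sE$ with $\sigma_2^*\sE$. It converges for every connection because $p$ is odd, and it is the identity modulo $p$. Gluing and algebraizing, one obtains a flat bundle $\Fr^*\sE$ on $C$, whose reduction is the usual Frobenius pullback of $\sE/p\sE$. The same series identifies the fibers of $\sE$ at all lifts in $C(W)$ of a point $x\in C(k)$. We call the resulting $W$-module $\sE_x$; then $(\Fr^*\sE)_x=\sigma^*\sE_x$.

Both constructions are tensor functors. A horizontal map between generic fibers becomes a map of lattices after multiplication by a power of $p$. So both functors are defined on flat bundles on $C_K$ which have a lattice, independently of the lattice. We write $\Fr^{f*}$ for the $f$-th iterate of $\Fr^*$. For the first de Rham cohomology $\sH$ of an abelian scheme, the crystalline Frobenius is a horizontal map $\Fr^*\sH\to\sH$, invertible on $C_K$, and $\sH_x$ is the Dieudonn\'e module of the fiber at $x$.

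The slopes of a $\sigma^f$-linear bijection of a $K$-vector space are normalized so that their sum is the valuation of its determinant. Its Newton polygon has integral break points. If it maps a $W$-lattice into itself, its slopes are nonnegative, and they are all positive if and only if it is nilpotent modulo $p$ \cite[\S1.3]{Ka}.

\subsection{Hodge tensors}\label{hodge}

The reductive group $G\subset\GL(U)$ is the stabilizer of finitely many tensors $t_\alpha$ in spaces $U^{\otimes a}\otimes(U^\vee)^{\otimes b}$ \cite[Proposition 3.1]{De}. They define horizontal tensors $t_{\alpha,dR}$ on $H^1_{dR}(A_\C/M_\C)$, which are Hodge classes on every fiber.

\begin{theorem}[Deligne, Blasius, Wintenberger]\label{tensors}
The tensors $t_{\alpha,dR}$ are defined over $F'$. If $y\in\scrM(W)=M(K)$ is defined over a number field, their values at $y$ are fixed by the crystalline Frobenius of $\sH_y[1/p]$.
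\end{theorem}

Hodge classes on abelian varieties are absolute Hodge \cite[Theorem 2.11]{De}. This gives the first assertion, and the Galois invariance of the $p$-adic \'etale realizations of the $t_\alpha$ at $y$ \cite[Lemma 2.2.1, Corollary 2.2.2]{Ki}. (If $\rho$ is not injective, these results are applied to the Shimura curve of its image, from which $A$ is pulled back.) For an abelian variety over a number field, the $p$-adic comparison isomorphism carries the \'etale realization of a Hodge class to its de Rham realization \cite[Theorem 0.3]{Bl}. In the case of good reduction it carries Galois-invariant tensors to Frobenius-invariant ones. This gives the second assertion.

Every $x\in\scrM(k)$ has a lift $y$ as in the theorem. Indeed, the lifts of $x$ form a nonempty $p$-adically open subset of $M(K)$. A nonconstant rational function on $M$ maps some smaller open set onto an open subset of $K$, and algebraic numbers are dense in $K$.

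\end{document}
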